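# Holant Problems with Asymmetric Log-Concave Signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place a matroid on the edges at each vertex of a bipartite graph, and consider the edge sets that are independent at every vertex. Uniform matroids give the $b$-matchings. We prove that on graphs of bounded degree this model is spectrally independent at every fixed activity, so its Glauber dynamics mixes in $O(m\log m)$ steps. On graphs of subexponential growth we obtain a deterministic FPTAS. The results hold for all $M^\natural$-log-concave signatures with bounded weights. Spectral independence and near-linear mixing persist when one side is replaced by a single matroid of unbounded size.

Coupling independence fails in this class, already on trees. The proof uses instead a covariance inequality for matroid intersection, obtained by inserting a Lorentzian *edge gadget* into every edge.

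## 1 Introduction

A Boolean Holant instance consists of a graph $G=(V,E)$ and a signature $f_v:2^{E_v}\to\mathbb R_{\ge0}$ at each vertex, where $E_v$ is the set of edges at $v$. Its partition function and Gibbs distribution are
$$Z=\sum_{S\subseteq E}\prod_{v\in V}f_v(S\cap E_v),\qquad \mu(S)=\frac1Z\prod_{v\in V}f_v(S\cap E_v).$$
A signature is *symmetric* if $f_v(S)$ depends only on $|S|$.

Symmetric log-concave signatures, such as those of $b$-matchings, are now well understood on graphs of bounded degree. Chen and Gu [CG24] coupled the two conditional distributions of an edge with a bounded expected number of disagreements, a property called *coupling independence*, and deduced optimal mixing. He, Li, Qiu and Zhang [HLQZ25] turned this coupling into an FPTAS. Later work derived deterministic counting [CFGZZ25] and zero-freeness [SS26] from coupling independence in general, and removed the degree bound for sampling [CCZ26, MY26]. The coupling uses symmetry in an essential way: a disagreement on one edge is cancelled at a vertex by a disagreement on *any* other edge.

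Without symmetry, the natural counterpart of a capacity constraint is a matroid, and on a bipartite graph the problem becomes matroid intersection. Methods based on stable polynomials [HL72, CLV22] do not cover all matroids, since already the Fano matroid lacks the half-plane property [COSW04]. Log-concave polynomials give rapid mixing for one matroid [ALOV19] and a simply exponential approximation for two [AOV18]. An FPRAS for common bases was announced recently [OAI26].

In this work we show that correlations in this model stay bounded at every activity. This is an analogue for matroid intersection of the absence of phase transitions for matchings [HL72].

### 1.1 Main results

**Common independent sets.** The Glauber dynamics repeatedly picks a uniformly random element and resamples its state given the others.

**Theorem 1** (Informal version of Theorem 12). *Fix $\Delta$ and $\lambda>0$. Let $M_1$ be any matroid on $m$ elements, and let $M_2$ be a direct sum of matroids with at most $\Delta$ elements each. The distribution $\mu(S)\propto\lambda^{|S|}$ on common independent sets is $O(1)$-spectrally independent. Its Glauber dynamics has relaxation time $O(m)$ and mixing time $O(m\log^2m)$.*

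Examples include branchings in digraphs of bounded in-degree, and rainbow forests in arbitrary graphs with colour classes of bounded size.

**Holant problems with asymmetric signatures.** A signature $f:2^D\to\mathbb R_{\ge0}$ is *$M^\natural$-log-concave* if $f(\emptyset)>0$ and, for all $S,T\subseteq D$ and $i\in S\setminus T$,
$$f(S)f(T)\le\max\Big\{f(S-i)f(T+i),\ \max_{j\in T\setminus S}f(S-i+j)f(T+i-j)\Big\}.\tag{1}$$
This says that $\log f$ is $M^\natural$-concave [Mur03]. The $0/1$-valued examples are exactly the matroids. The symmetric examples are exactly the log-concave signatures of [CG24, HLQZ25]. For $r\ge1$, we call $f$ *$r$-bounded* if every nonzero ratio $f(S+e)/f(S)$ lies in $[1/r,r]$.

**Theorem 2** (Informal version of Theorems 12 and 15). *Fix $\Delta$ and $r$, and consider Holant instances with $r$-bounded $M^\natural$-log-concave signatures on bipartite graphs with $m$ edges and maximum degree $\Delta$. They are $O(1)$-spectrally independent, and their Glauber dynamics mixes in $O(m\log m)$ steps. On every graph family of subexponential growth, such as the subgraphs of $\mathbb Z^d$, the partition function has an FPTAS.*

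Appendix A complements Theorem 2 in two ways. First, there are instances on trees where every coupling has $m^{\Omega(1)}$ expected disagreements, so no coupling independence argument can prove the theorem. Second, every downward-closed constraint that is not a matroid, used together with matching constraints, makes approximate counting NP-hard at some fixed activities.

We do not obtain an FPTAS on *all* bipartite graphs of bounded degree, and we do not treat non-bipartite graphs.

### 1.2 Overview of our techniques

Let $f$ and $g$ be the products of the signatures on the two sides. As in [AOV18], we multiply the generating polynomial of $f$ by that of the dual of $g$. The product is Lorentzian in the sense of Brändén and Huh [BH20], and remains so when the two halves of each edge are glued together. Gluing removes all the edge variables, however, so the resulting log-concavity says nothing about the edges.

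#### 1.2.1 The edge gadget

We glue the two halves through a Lorentzian quadratic that carries two extra variables. Their difference $s_e$ multiplies the activity of $e$ by $(1+s_e)^2$, and the partition function is log-concave in $(s_e)_{e\in E}$. The second derivative of its logarithm is a multiple of the covariance matrix minus a diagonal matrix. This bounds the covariance.

#### 1.2.2 Paying for the gadget

The gadget is Lorentzian only if it lets the two halves of an edge disagree, in both directions. One kind of disagreement can be given vanishing weight, but the other needs a constant weight $\eta$. We cancel it exactly by shifting the variables of $g$ by $-\eta$ beforehand. Negative shifts do not preserve the Lorentzian property in general. We show that $M^\natural$-log-concave signatures of bounded arity tolerate a small one.

### 1.3 Organization of the paper

Section 2 contains the preliminaries. Section 3 constructs the gadget and proves the covariance inequality. Sections 4 and 5 deduce the sampling and counting results. The appendices contain the counterexamples and the deferred proofs.

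## 2 Preliminaries

### 2.1 Notations

Both main theorems concern instances of the following form.

**Condition 1.** The set $E$ has $m$ elements and is partitioned into *blocks* $B$ of size at most $\Delta$. The functions $f:2^E\to\mathbb R_{\ge0}$ and $g_B:2^B\to\mathbb R_{\ge0}$ are $r$-bounded and $M^\natural$-log-concave.

We put $g(S)=\prod_Bg_B(S\cap B)$, $Z=\sum_Sf(S)g(S)$ and $\mu(S)=f(S)g(S)/Z$. Products over disjoint ground sets preserve (1). So the instances of Theorem 2 satisfy Condition 1, and we call them the *Holant case*. All constants, including those in $O(\cdot)$, may depend on $\Delta$ and $r$.

Let $X_e$ be the indicator of $e\in S$, and define
$$\mu_e=\mathbf E_\mu X_e,\qquad \rho_e=\frac1Z\sum_{S\not\ni e}f(S+e)\,g(S).$$
A *pinning* $\tau$ is a partial assignment of positive probability, and $\mu^\tau$ is the conditional distribution. An unpinned element is *live* if $\mu^\tau_e>0$. If $I$ is the set pinned to $1$, then $\mu^\tau$ is described by the *pinned instance* $f(I\cup\cdot)$, $g(I\cup\cdot)$ on the live elements, which again satisfies Condition 1. We call $\mu$ *$C$-spectrally independent* if $\mathrm{Cov}(X)\preceq C\,\mathrm{diag}(\mathrm{Var}\,X_e)$ under every pinning.

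For $0<\vartheta\le1$, *scaling by $\vartheta$* replaces $f(S)$ by $\vartheta^{|S|}f(S)$. It preserves (1).

### 2.2 Lorentzian polynomials

We use the following facts about homogeneous polynomials with nonnegative coefficients [BH20, Sections 2 and 3].

- **(L1)** A polynomial of degree $d\ge2$ is Lorentzian if and only if its support is M-convex and the Hessian of each partial derivative of order $d-2$ has at most one positive eigenvalue.
- **(L2)** Lorentzian polynomials are closed under products, derivatives in nonnegative directions, and linear substitutions with nonnegative coefficients.
- **(L3)** A nonzero Lorentzian polynomial is log-concave on the positive orthant.
- **(L4)** If $\alpha\mapsto\log c_\alpha$ is M-concave, then $\sum_\alpha c_\alpha x^\alpha/\alpha!$ is Lorentzian.

We call $h:2^D\to\mathbb R_{\ge0}$ *Lorentzian* if
$$H_N[h](x,y)=\sum_{S\subseteq D}h(S)\,x^S\frac{y^{N-|S|}}{(N-|S|)!}$$
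is Lorentzian for all $N\ge|D|+2$. For $U\subseteq D$, let $A_U[h]$ be the symmetric matrix indexed by $\{0\}\cup(D\setminus U)$ with entries
$$A_{00}=h(U),\qquad A_{0a}=h(U+a),\qquad A_{aa}=0,\qquad A_{ab}=h(U+a+b)\quad(a\ne b).$$
These are the Hessians in (L1). Thus $h$ is Lorentzian if and only if $\{(\mathbf 1_S,-|S|):h(S)>0\}$ is M-convex and every $A_U[h]$ has at most one positive eigenvalue.

The *dual* of $h$ is $h^*(S)=h(D\setminus S)$. The *shift* of $h$ by $c\in\mathbb R$ is
$$h_c(S)=\sum_{T\supseteq S}c^{|T\setminus S|}h(T),$$
which corresponds to substituting $x_e+c$ for each $x_e$.

For a symmetric nonnegative matrix $A$, the exchange axiom for the function $\mathbf e_i+\mathbf e_j\mapsto\log A_{ij}$ reads
$$A_{ij}A_{kl}\le\max\{A_{ik}A_{jl},\,A_{il}A_{jk}\}\qquad\text{for all }i,j,k,l.\tag{2}$$
It is automatic when $\{i,j\}$ meets $\{k,l\}$. By (L4), a matrix satisfying (2) has at most one positive eigenvalue.

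### 2.3 Properties of the instances

The next two lemmas are proved in Appendix B.

**Lemma 3.** *Let $h$ be $M^\natural$-log-concave. Its support is the family of independent sets of a matroid, and on this support $h(S+e)/h(S)$ is non-increasing in $S\not\ni e$. Both $h$ and $h^*$ are Lorentzian, and every $A_U[h^*]$ satisfies (2).*

**Lemma 4.** *There is a constant $\beta>0$ such that the following holds for every live element $e$ of an instance satisfying Condition 1.*

1. *We have $\mu_e\le r^2(1-\mu_e)$ and $\mu_e\ge\beta/m$. In the Holant case, $\mu_e\ge\beta$.*
2. *We have $\rho_e\le r(1+r^2)^\Delta\mu_e$, also after scaling by any $\vartheta\le1$.*

## 3 The Edge Gadget

This section proves our main inequality. It places no restriction on the size or structure of $f$ beyond the Lorentzian property.

**Definition 5.** A signature $h$ has *slack* $\eta>0$ if $(h_{-\eta})^*$ is nonnegative and Lorentzian.

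**Theorem 6.** *Suppose that $f$ is Lorentzian, every $g_B$ has slack $\eta$, and $Z>0$. Then for all $a\in\mathbb R^E$,*
$$\mathrm{Var}_\mu\Big(\sum_ea_eX_e\Big)\le\frac12\sum_ea_e^2\Big(\mu_e+\frac{\rho_e}{\eta}\Big).$$

**Remark.** For $g\equiv1$ we have $\eta=1$ and $\rho_e=\mu_e$, which recovers the known bound $\mathrm{Cov}(X)\preceq\mathrm{diag}(\mu_e)$ for one matroid. The constant $1/2$ is optimal. For matchings on a cycle of length $2k$, take $\eta=1/2$ and alternating $a_e=\pm1$. As the activity grows, the two sides tend to $k^2$ and $k^2+k/2$.

### 3.1 Signatures of bounded arity have slack

**Lemma 7.** *There is $\eta=\eta(\Delta,r)>0$ such that every $r$-bounded $M^\natural$-log-concave signature $h$ on a set $D$ with $|D|\le\Delta$ has slack $\eta$.*

*Proof.* The support of $h$ is downward closed, so $h(S)=0$ implies $h_c(S)=0$. If $h(S)>0$, then $h_c(S)>0$ for $c\ge0$, and in general
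$$|h_c(S)/h(S)-1|\le(1+|c|r)^\Delta-1.$$
So for all $c\ge-c_0:=-1/(2\Delta r)$, the function $h_c$ is nonnegative and has the same support as $h$. Only the eigenvalue condition remains to be checked.

Fix $U\subseteq D$, and let $A(c)$ be $A_U[(h_c)^*]$ with its zero rows and columns deleted. We may assume that it is nonempty. Its entries are polynomials in $c$, and its zero pattern is the same for all $c\ge-c_0$.

*Step 1: for $c\ge0$, the matrix $A(c)$ has at most one positive eigenvalue.* By Lemma 3 and (L2), the polynomial $H_N[h^*](x,\,y+c\sum_ex_e)$ is Lorentzian. For $W\subseteq D$, its coefficient at $x^Wy^{N-|W|}/(N-|W|)!$ is
$$\sum_{W'\subseteq W}c^{|W\setminus W'|}h^*(W')=(h_c)^*(W).$$
Hence $A(c)$ is a principal submatrix of one of its Hessians in (L1), minus a nonnegative diagonal matrix. This proves the claim.

*Step 2: if $i\ne j$ and $A_{ij}(0)=0$, then rows $i$ and $j$ of $A(c)$ are proportional for all $c\ge-c_0$.* Choose $k$ with $A_{jk}(0)>0$. At $c=0$, inequality (2) gives $A_{ii}A_{jk}\le A_{ij}A_{ik}=0$. So $A_{ii}=0$, and likewise $A_{jj}=0$. The quadratic form of $A(c)$ therefore vanishes on the plane spanned by $\mathbf e_i$ and $\mathbf e_j$.

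Let $c\ge0$. By Step 1, the eigenvectors with nonpositive eigenvalues span a subspace of codimension at most one. It contains a nonzero vector $v$ of this plane, and $v^{\mathsf T}A(c)v=0$ forces $A(c)v=0$. Thus all $2\times2$ minors of rows $i,j$ vanish for $c\ge0$. They are polynomials in $c$, so they vanish identically.

Choose a maximal set $J$ of indices such that $A_{ij}(0)>0$ for all distinct $i,j\in J$. Let $A'(c)$ be the principal submatrix on $J$. By Step 2, every other row and column is a multiple of one indexed by $J$. So $A(c)$ and $A'(c)$ have the same number of positive eigenvalues, and $A'(0)$ has no zero row.

*Step 3: $A'(0)$ is nonsingular.* Let $I'$ be the identity matrix on $J$, with its $(0,0)$ entry set to zero if $0\in J$. We claim that $A'(0)+\varepsilon I'$ satisfies (2) for small $\varepsilon>0$. We may assume that $\{i,j\}$ and $\{k,l\}$ are disjoint. The right side of (2) then involves only off-diagonal entries, so it is positive and unchanged. The left side is either unchanged or $O(\varepsilon)$, because the modified entries were zero. This proves the claim, so $A'(0)+\varepsilon I'$ has at most one positive eigenvalue.

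Suppose that $A'(0)v=0$ with $v\ne0$. As no row is zero, $v$ is not a multiple of $\mathbf e_0$, and so $v^{\mathsf T}I'v>0$. On the plane spanned by $v$ and the all-one vector, $A'(0)$ is positive semidefinite and vanishes only on multiples of $v$. Then $A'(0)+\varepsilon I'$ is positive definite on this plane, a contradiction.

*Step 4: choosing $\eta$.* The nonsingular symmetric matrices with exactly one positive eigenvalue form an open set, and it contains $A'(0)$. There are finitely many choices of $D$, $U$ and the support of $h$. For each, the admissible $h$ with $h(\emptyset)=1$ form a compact set, and $A'(c)$ is continuous in $(h,c)$. Hence a single $\eta\in(0,c_0]$ keeps every $A'(-\eta)$ in this open set. ∎

### 3.2 The deformed partition function

For $0\le\theta<1$ and $s\in\mathbb R^E$, define
$$Z_\theta(s)=\sum_{S\subseteq T\subseteq E}f(T)\,g(S)\prod_{e\in S}(1+s_e)^2\prod_{e\in T\setminus S}\frac{\theta^2-s_e^2}{\eta}.\tag{3}$$

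**Proposition 8.** *Under the hypotheses of Theorem 6, for $0<\theta<1$ the function $Z_\theta$ is positive and log-concave on $(-\theta,\theta)^E$.*

*Proof.* All terms of (3) are nonnegative on this domain, and $Z>0$ gives a positive term with $S=T$.

Put $\ell=t+t'$ and $\ell'=(1+\theta)^2t+(1-\theta)^2t'$. The *edge gadget* is the quadratic
$$q(u,u',t,t')=\eta\,uu'+u\,\ell+u'\ell'+\frac{4\theta^2}{\eta}\,tt'.$$
Its coefficients are nonnegative, and
$$\eta\,q=(\eta u+\ell')(\eta u'+\ell)-\big((1+\theta)t+(1-\theta)t'\big)^2.$$
So it has at most one positive eigenvalue. Its support consists of all six squarefree monomials, and hence $q$ is Lorentzian.

Write $\tilde g_B=(g_B)_{-\eta}$ and $\tilde g=\prod_B\tilde g_B=g_{-\eta}$. By (L2), for large $N$ the polynomial
$$H_N[f](x,y_0)\ \prod_BH_N[\tilde g_B^{\,*}](x'_B,y_B)\ \prod_{e\in E}q(u_e,u'_e,t_e,t'_e)$$
is Lorentzian. For each $e$, apply $(\partial_{x_e}+\partial_{u_e})(\partial_{x'_e}+\partial_{u'_e})$ and then set these four variables to zero. The result is Lorentzian by (L2), so it is log-concave on the positive orthant by (L3).

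Set every $y$-variable to $N$, multiply by $N!/N^N$ once for each of them, and let $N\to\infty$. Each factor $y^{N-k}/(N-k)!$ becomes $1$ in the limit. Finally, put $t_e=(1+s_e/\theta)/2$ and $t'_e=(1-s_e/\theta)/2$. All these operations preserve log-concavity.

We now identify the resulting function. In the term with coefficient $f(T)\tilde g(S)$, the variable $x_e$ occurs when $e\in T$, and $x'_e$ occurs when $e\notin S$. The derivatives therefore select the part of $q$ that contains $u_e$ exactly when $e\notin T$, and $u'_e$ exactly when $e\in S$. We obtain
$$\sum_{T,S\subseteq E}f(T)\,\tilde g(S)\prod_e\widetilde W_e\big(\mathbf 1_T(e),\mathbf 1_S(e)\big),\qquad \widetilde W_e=\begin{pmatrix}1&\eta\\[2pt] (\theta^2-s_e^2)/\eta&\ 1+\theta^2+2s_e\end{pmatrix},$$
with rows and columns indexed by $0,1$.

Expanding $\tilde g=g_{-\eta}$ in terms of $g$ subtracts $\eta$ times the first column of each $\widetilde W_e$ from the second. This gives the matrix
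$$\begin{pmatrix}1&0\\[2pt] (\theta^2-s_e^2)/\eta&\ (1+s_e)^2\end{pmatrix},$$
and the sum becomes (3). ∎

### 3.3 The covariance inequality

*Proof of Theorem 6.* By Proposition 8, the Hessian of $\log Z_\theta$ at $s=0$ is negative semidefinite for $0<\theta<1$. The function (3) is a polynomial in $(\theta,s)$ and $Z_0(0)=Z>0$. So the same holds for $\theta=0$.

Let $Y=\sum_ea_eX_e$. Separating the terms of (3) by $|T\setminus S|$ gives
$$\frac{Z_0(\varepsilon a)}{Z}=\mathbf E_\mu\prod_{e\in S}(1+\varepsilon a_e)^2-\frac{\varepsilon^2}{\eta}\sum_ea_e^2\rho_e+O(\varepsilon^3),$$
where the error term may depend on the instance and on $a$. The product equals $\exp\big(2\varepsilon Y-\varepsilon^2\sum_ea_e^2X_e+O(\varepsilon^3)\big)$. Therefore
$$\log\frac{Z_0(\varepsilon a)}{Z}=2\varepsilon\,\mathbf EY+\varepsilon^2\Big(2\,\mathrm{Var}\,Y-\sum_ea_e^2\mu_e-\frac1\eta\sum_ea_e^2\rho_e\Big)+O(\varepsilon^3).$$
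The coefficient of $\varepsilon^2$ is nonpositive, which is the assertion. ∎

## 4 Spectral Independence and the Glauber Dynamics

We pass from covariance bounds to mixing by two known criteria. The first allows an arbitrary $f$, and the second gives the optimal bound in the Holant case.

**Theorem 9** ([CCCYZ25] for the relaxation time; [MY26, Theorem 1.4] for the mixing time). *Let $\mu$ have downward-closed support $\Omega\subseteq2^{[m]}$ with $|\Omega|\ge2$. Let $\kappa\ge1$ and $0<b\le1$, and let $C:(0,1]\to[1,\infty)$ be non-decreasing with $I=\int_0^1\frac{C(\vartheta)-1}{\vartheta}\,d\vartheta<\infty$. Suppose that for every $T\in\Omega$:*

1. *for every $\vartheta$, the law proportional to $\vartheta^{|S|}\mu(S)$, conditioned on $T\subseteq S$, satisfies $\mathrm{Cov}(X)\preceq C(\vartheta)\,\mathrm{diag}(\mathbf EX_e)$;*
2. *whenever $e\notin T$ and $T+e\in\Omega$, we have $\mu(T+e)\le\kappa\mu(T)$ and $\mu(e\in S\mid T\subseteq S)\ge b$.*

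*Then the Glauber dynamics has relaxation time at most $(1+\kappa)\mathrm e^Im$. Its mixing time to distance $\varepsilon\le1/2$ is at most an absolute constant times*
$$\kappa\,\mathrm e^Im\Big(\log\frac{m\kappa}{b}\,\log\log\frac{\mathrm e^2}{\min_{S\in\Omega}\mu(S)}+\log\frac1\varepsilon\Big).$$

**Theorem 10** ([CLV21]; see [CLV22, CG24] for its use in Holant problems). *Consider Holant distributions with downward-closed support on graphs of bounded degree. Suppose that they are $O(1)$-spectrally independent, and that under every pinning each nonzero single-edge probability is $\Omega(1)$. Then the Glauber dynamics mixes to distance $\varepsilon$ in $O(m\log(m/\varepsilon))$ steps.*

The integral in Theorem 9 requires a bound that tends to $1$ at small activity. The next lemma follows from the discrete Bochner identity [BCDP06]; compare the small-activity bounds of [CCCYZ25]. We prove it in Appendix C.

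**Lemma 11.** *After scaling an instance satisfying Condition 1 by $\vartheta<1/(\Delta r^2)$, we have $\mathrm{Cov}(X)\preceq(1-\Delta r^2\vartheta)^{-1}\mathrm{diag}(\mathbf EX_e)$.*

**Theorem 12.** *Every instance satisfying Condition 1 is $O(1)$-spectrally independent. Its Glauber dynamics has relaxation time $O(m)$ and mixes to distance $\varepsilon$ in $O(m\log^2m+m\log(1/\varepsilon))$ steps. In the Holant case it mixes in $O(m\log(m/\varepsilon))$ steps.*

*Proof.* Take any pinned instance and scale it by $\vartheta\le1$. The function $f$ is Lorentzian by Lemma 3, and each $g_B$ has slack $\eta$ by Lemma 7. Theorem 6 and Lemma 4(2) give
$$\mathrm{Cov}(X)\preceq C_0\,\mathrm{diag}(\mathbf EX_e),\qquad C_0=1+\frac{r(1+r^2)^\Delta}{\eta}.\tag{4}$$
For $\vartheta=1$, Lemma 4(1) gives $\mathbf EX_e\le(1+r^2)\mathrm{Var}\,X_e$. So $\mu$ is $C_0(1+r^2)$-spectrally independent.

Hypothesis 1 of Theorem 9 holds with $C(\vartheta)=1+2C_0\Delta r^2\vartheta$. This follows from Lemma 11 when $\vartheta\le1/(2\Delta r^2)$, and from (4) otherwise. Hence $I=2C_0\Delta r^2$. Hypothesis 2 holds with $\kappa=r^2$ and $b=\beta/m$. Every nonzero $\mu(S)$ is at least $r^{-2m}(1+r^2)^{-m}$. Theorem 9 now gives the general bounds, and Theorem 10 with Lemma 4(1) gives the last one. ∎

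## 5 Approximate Counting

Condition 1 is closed under pinning, so Theorem 12 gives an FPRAS for $Z$ by self-reducibility. This section gives a deterministic algorithm in the Holant case.

Distances between edges are measured in the line graph of $G$. A graph family has *subexponential growth* if at most $N(\ell)$ edges lie within distance $\ell$ of any edge, where $\log N(\ell)=o(\ell)$. We first apply the classical argument that a uniform spectral gap implies decay of correlations (see [Mar99]).

**Lemma 13.** *In the Holant case there is a constant $c>0$ such that, under any pinning, live edges $e,e'$ at distance $d\ge1$ satisfy $|\mathrm{Cov}(X_e,X_{e'})|=O(\exp(-cd))$.*

*Proof.* Let $P_t$ be the semigroup of the dynamics that resamples each live edge at rate one. By Theorem 12, its spectral gap is at least a constant $\gamma>0$. Its Dirichlet form satisfies
$$\mathcal D(h,X_{e'})=\mathbf E\big[\mathrm{Cov}(h,X_{e'}\mid X_{E-e'})\big],$$
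which is at most $\max_S|h(S+e')-h(S)|$ in absolute value. Moreover,
$$\mathrm{Cov}(X_e,X_{e'})=\mathrm{Cov}(P_TX_e,X_{e'})+\int_0^T\mathcal D(P_tX_e,X_{e'})\,dt.$$
The first term is at most $\exp(-\gamma T)$ in absolute value.

For the second, run the dynamics from $S$ and $S+e'$ with the same randomness. A disagreement can reach $e$ by time $T$ only if the clocks along some walk of $d$ steps from $e'$ ring in order. This has probability at most $(2\Delta T)^d/d!$. For $T=d/(16\Delta)$ this is at most $(3/8)^d$, so the covariance is at most $\exp(-\gamma T)+T(3/8)^d$ in absolute value. ∎

For a live edge, let $R^\tau(e)=\mu^\tau_e/(1-\mu^\tau_e)$ be its *marginal ratio*. It lies in $[\beta,r^2]$ by Lemma 4. We estimate it by a block recursion of the type used in [CFGZZ25].

**Lemma 14.** *On a family of subexponential growth, $\log R^\tau(e)$ can be computed deterministically to additive error $\delta<1/2$ with $\delta^{-O(1)}$ arithmetic operations. The exponent depends only on $\Delta$, $r$ and the family.*

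*Proof.* Let $\ell\ge2$ be a constant to be chosen, and write $N=N(\ell)$. Let $\Gamma$ be the set of unpinned edges at distance exactly $\ell$ from $e$. Below, $\sigma\subseteq\Gamma$ ranges over the assignments of $\Gamma$ compatible with $\tau$. Writing $Z(\cdot)$ for the total weight of a partial assignment, we have
$$R^\tau(e)=\frac{\sum_\sigma w_\sigma R^{\tau,\sigma}(e)}{\sum_\sigma w_\sigma},\qquad w_\sigma=\frac{Z(\tau,\ e\leftarrow0,\ \sigma)}{Z(\tau,\ e\leftarrow0,\ \emptyset)}.\tag{5}$$
Since $\Gamma$ separates $e$ from the more distant edges, each $R^{\tau,\sigma}(e)$ can be computed exactly in constant time. Switching on the edges of $\sigma$ one at a time writes $w_\sigma$ as a product of at most $N$ marginal ratios of live edges. We estimate those recursively and return $1$ at depth zero.

The edge $e$ stays live under every $\sigma$, because $\ell\ge2$. Apply Lemma 13 with all but one edge of $\Gamma$ pinned. Since live marginals are bounded away from $0$ and $1$, adding one edge to $\sigma$ changes $\log R^{\tau,\sigma}(e)$ by $O(\exp(-c\ell))$. So for large $\ell$, all values $R^{\tau,\sigma}(e)$ lie in an interval $[R_0,(1+\omega)R_0]$ with $\omega=O(N\exp(-c\ell))$.

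Suppose that the recursive estimates have logarithmic error at most $\xi$. The normalized weights in (5) are then correct up to factors $\exp(\pm2N\xi)$, so their total variation error is at most $2N\xi$. The output has logarithmic error at most $2N\omega\xi$.

By subexponential growth, we can fix $\ell$ with $2N\omega\le1/2$. The error at depth zero is $O(1)$, and it halves at each level. Depth $O(\log(1/\delta))$ therefore suffices, and each call makes at most $N2^N$ further calls. ∎

**Theorem 15.** *Fix $\Delta$, $r$ and a family of bipartite graphs of maximum degree $\Delta$ and subexponential growth. Given a Holant instance on this family with $r$-bounded $M^\natural$-log-concave signatures and $\varepsilon\in(0,1/2)$, a deterministic algorithm outputs $\widehat Z$ with $(1-\varepsilon)Z\le\widehat Z\le(1+\varepsilon)Z$ using $(|V|/\varepsilon)^{O(1)}$ arithmetic operations.*

*Proof.* Let $E=\{e_1,\dots,e_m\}$, and let $\tau_i$ pin $e_1,\dots,e_{i-1}$ to $0$. Then
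$$Z=\prod_{v\in V}f_v(\emptyset)\prod_{i=1}^m\big(1+R^{\tau_i}(e_i)\big),$$
where the ratio of an edge that is not live is zero. Supports are downward closed, so liveness can be checked at the two endpoints. Estimate the remaining ratios by Lemma 14 with $\delta=\varepsilon/(2m)$. ∎

## A Counterexamples

**Proposition 16.** *For some fixed $r$ there are arbitrarily large instances of Theorem 2 on trees of maximum degree $8$, each with an edge $e$, such that every coupling of $\mu^{e\leftarrow0}$ and $\mu^{e\leftarrow1}$ has $m^{\Omega(1)}$ expected disagreements.*

*Proof.* The binary matroid $S_8$ has two elements $i,j_0$ that are strictly positively correlated in a uniformly random basis [SW75]. Weight its independent sets by $t^{|S|}$, and for $j\ne i$ put
$$\psi_j=\Pr[j\in S\mid i\in S]-\Pr[j\in S\mid i\notin S].$$
As $t\to\infty$, both conditional laws concentrate on bases. So $\sum_j\psi_j\to-1$, while $\psi_{j_0}$ has a positive limit. Fix $t$ with $\Psi:=\sum_j|\psi_j|>1$.

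Let $\varphi((t_j)_{j\ne i})$ be the ratio of the independent set polynomials of $S_8/i$ and $S_8\setminus i$. At the point $(t,\dots,t)$ we have $\partial\log\varphi/\partial\log t_j=\psi_j$.

Take the complete $7$-ary tree of depth $d$, with an extra edge $e$ from its root to a new vertex. Put $S_8$ at each internal vertex, with $i$ as the parent edge, and leave the vertices of degree one unconstrained. Give the bottom edges activity $t$ and all other edges activity $t/\varphi(t,\dots,t)$. By induction, every edge has marginal ratio $t$ in the subtree below it.

For a bottom edge $e'$ with activity $\lambda_{e'}$, we have
$$\mu^{e\leftarrow1}_{e'}-\mu^{e\leftarrow0}_{e'}=\frac{\partial\log R(e)}{\partial\log\lambda_{e'}}.$$
By the chain rule, this is the product of the $\psi_j$ along the path from $e$ to $e'$. The absolute values sum to $\Psi^d=m^{\Omega(1)}$, which is a lower bound for the expected number of disagreements in any coupling. ∎

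**Proposition 17.** *Let $\mathcal I$ be a nonempty finite downward-closed family that is not a matroid. For some fixed $\lambda$, it is NP-hard to approximate $Z$ within a factor $2$ on bipartite Holant instances with signatures $\mathbf 1_{\mathcal I}$, $[1,1]$, $[1,1,0]$ and edge activities in $\{1,\lambda,\lambda^3,\lambda^5\}$.*

*Proof.* By the local form of the matroid axiom [Sch03, Chapter 39], there are a set $K$ and distinct $a,b,c\notin K$ with $K+a+b,\ K+c\in\mathcal I$ and $K+a+c,\ K+b+c\notin\mathcal I$.

Let $H$ be a cubic graph on $n$ vertices. For each vertex of $H$, take a left and a right copy of $\mathcal I$ that share the edge $c$. Call the four edges labelled $a$ or $b$ its *ports*. By Vizing's theorem, $E(H)$ splits into two classes of maximum degree at most two. For $uv$ in the first class, attach one port from each of the left copies of $u$ and $v$ to a new right vertex with signature $[1,1,0]$. Treat the second class symmetrically. End all remaining edges at new vertices with signature $[1,1]$.

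Give weight $1$ to ports, $3$ to $c$, $5$ to elements of $K$, and $0$ to all other edges. An edge of weight $w$ has activity $\lambda^w$.

The edges belonging to one vertex of $H$ carry weight at most $10|K|+4$, and equality requires all four ports. Weight $10|K|+3$ is attainable without ports. So the maximum total weight is $W=(10|K|+3)n+\alpha(H)$, where $\alpha(H)\ge n/4$ is the independence number.

We have $\lambda^W\le Z\le2^m\lambda^W$ and $m=O(n)$. A factor-$2$ approximation of $Z$ thus determines $\alpha(H)$ to relative error $O(1/\log\lambda)$. For large fixed $\lambda$ this is NP-hard [AK00]. ∎

## B Proofs for Properties of the Instances

*Proof of Lemma 3.* For $S\subseteq T\not\ni e$, apply (1) to $T+e$, $S$ and $e$ to get $h(T+e)h(S)\le h(T)h(S+e)$. Taking $S=\emptyset$ shows that the support is downward closed, and the general case gives the monotonicity.

Condition (1) is equivalent to M-concavity of $(\mathbf 1_S,-|S|)\mapsto\log h(S)$, and it makes the support a matroid [Mur03, Chapters 4 and 6]. M-concavity is preserved when the argument is negated or translated, so it also holds for $h^*$. Now (L4) shows that $h$ and $h^*$ are Lorentzian. Inequality (2) for $A_U[h^*]$ is a special case of the exchange axiom. ∎

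*Proof of Lemma 4.* Always $\mu(S+e)\le r^2\mu(S)$, which gives the first inequality. Let $B$ be the block of $e$.

Given a feasible $S\not\ni e$, delete $S\cap B$. If adding $e$ would now create a circuit in the matroid of $f$, also delete another element of that circuit. The resulting set $S'$ has $S'+e$ feasible, and $\mu(S)\le r^{2\Delta+4}\mu(S'+e)$. Each $S'$ arises from at most $2^\Delta(m+1)$ sets $S$. Hence $1-\mu_e=O(m)\mu_e$. In the Holant case, delete instead all edges adjacent to $e$, which gives $1-\mu_e=O(1)\mu_e$.

For part 2, let $a(S)=f(S+e)/f(S)$, so that $\rho_e=\sum_{S\not\ni e}\mu(S)a(S)$, the sum being over feasible sets. For $S'=S\setminus B$ we have $a(S)\le a(S')$ by Lemma 3, and $\mu(S)\le r^{2|S\cap B|}\mu(S')$. Since $e$ is live, $g_B(\{e\})\ge g_B(\emptyset)/r$, and so $\mu(S')a(S')\le r\mu(S'+e)$. Therefore
$$\rho_e\le r(1+r^2)^\Delta\sum_{S'\cap B=\emptyset}\mu(S'+e)\le r(1+r^2)^\Delta\mu_e.$$
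This used only the upper bound on the ratios of $f$, so it remains valid after scaling. ∎

## C Omitted Proofs

*Proof of Lemma 11.* Let $\mu$ denote the scaled distribution. Put $c_e(S)=\mu(S+e)/\mu(S)$ for $e\notin S$, and $c_e(S)=0$ for $e\in S$. Then $c_e\le\vartheta r^2$. Write $\nabla_eh(S)=h(S+e)-h(S)$. The generator
$$Lh(S)=\sum_ec_e(S)\nabla_eh(S)-\sum_{e\in S}\nabla_eh(S-e)$$
is irreducible and reversible, with Dirichlet form $\mathcal E(h,h')=\mathbf E\sum_ec_e\nabla_eh\,\nabla_eh'$. When $c_e(S)>0$,
$$-\nabla_eLh(S)=\nabla_eh(S)+\sum_{e'}\big[c_{e'}(S)\nabla_{e'}h(S)-c_{e'}(S+e)\nabla_{e'}h(S+e)\big]+\sum_{e'\in S}\nabla_e\nabla_{e'}h(S-e').$$
Multiply by $\mu(S+e)\nabla_eh(S)$, sum over $S$ and $e$, and replace $S$ by $S+e'$ in the last sum. The terms $\nabla_eh\cdot\nabla_e\nabla_{e'}h$ cancel, leaving
$$\mathbf E(Lh)^2=\mathcal E(h,h)+\mathbf E\sum_{e,e'}\big(1-Q^f_{ee'}Q^g_{ee'}\big)\,c_e\nabla_eh\;c_{e'}\nabla_{e'}h+\sum_{S}\sum_{e\ne e'\notin S}\mu(S+e+e')\big(\nabla_e\nabla_{e'}h(S)\big)^2.\tag{6}$$
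In the middle term, $e$ and $e'$ range over the elements with positive rate at $S$. Here $Q^f_{ee}=0$ and
$$Q^f_{ee'}=\frac{f(S+e+e')f(S)}{f(S+e)f(S+e')}\qquad(e\ne e'),$$
and $Q^g$ is defined in the same way. All these entries lie in $[0,1]$ by Lemma 3.

Entrywise, $1-Q^fQ^g=(1-Q^f)+Q^f(1-Q^g)$. The matrix $A_S[f]$ has at most one positive eigenvalue and $f(S)>0$, so the Schur complement of its $(0,0)$ entry is negative semidefinite. This says that the matrix $(1-Q^f_{ee'})$ is positive semidefinite. The matrix $(Q^f_{ee'}(1-Q^g_{ee'}))$ has entries in $[0,1]$ and vanishes between different blocks, so its norm is at most $\Delta$.

Thus (6) gives $\mathbf E(Lh)^2\ge(1-\Delta r^2\vartheta)\,\mathcal E(h,h)$. Applied to eigenfunctions, this shows that the spectral gap of $L$ is at least $1-\Delta r^2\vartheta$. For $h=\sum_ea_eX_e$ we have $\mathcal E(h,h)=\sum_ea_e^2\,\mathbf EX_e$, and the Poincaré inequality gives the lemma. ∎
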